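\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\DB}{{\mathsf{DB}}}
\newcommand{\Div}{{\mathsf{Div}}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Divisor braids in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divisor braid groups are fundamental groups of spaces of coloured effective divisors, in which prescribed sets of colours may not have a common point. B\"okstedt and Rom\~ao found a presentation for them on a compact Riemann surface, when every colour has degree at least two. We extend their theorem to smooth projective varieties $Y$ of any dimension $n$. Under a regularity condition on the spaces of divisors, the group for $r$ very ample classes is an explicit central extension of $H^1(Y;\ZZ)^{\oplus r}$; only the hyperplane class of $\PP^n$ has to be excluded. More generally, we allow big and base-point-free systems of dimension greater than $n$. For these we give a necessary and sufficient condition for the presentation to hold, and we also determine the group when the condition fails. The main step is a product theorem for the fundamental group of the complement of a union of resultant hypersurfaces.
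\end{abstract}

\maketitle
\tableofcontents

MSC2020: {\tt 20F36; 14F35, 14C20.}

\section{Introduction}

This paper is about loops of coloured divisors on a smooth connected complex projective variety $Y$ of dimension $n\ge1$. We fix $r$ colours, a class $k_\lambda\in H^2(Y;\ZZ)$ for each colour $\lambda$, and a simplicial complex $\Lambda$ whose vertices are the colours. A configuration consists of one effective divisor in each class $k_\lambda$, subject to the rule that divisors whose colours do not span a simplex have no common point. The fundamental group of the space of configurations will be denoted by $\DB_\kk(Y,\Lambda)$.

For $n=1$ these are the divisor braid groups of B\"okstedt and Rom\~ao~\cite{BR}, who label them by the graph $\Gamma$ of pairs of colours that are not edges of $\Lambda$. Their main theorem, which closes Section~6 of~\cite{BR}, concerns \emph{very composite} degrees, meaning that all $k_\lambda\ge2$. It presents the group as a central extension of $H_1(Y;\ZZ)^{\oplus r}$, with one central generator for each edge of $\Gamma$.

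The motivation in~\cite{BR} comes from vortices in toric fibre bundles, and it is not confined to Riemann surfaces. Baptista~\cite[\S7]{Bap} constructed vortices from configurations of divisors on K\"ahler manifolds of any dimension. As reported in~\cite[\S2.3]{BR}, these exhaust the moduli space under a stability assumption. One would therefore like to know the groups $\DB_\kk(Y,\Lambda)$ for all $n$. When $n>1$, a moving divisor no longer consists of strands, so neither the generators of surface braid groups nor the link invariants in a three-manifold used in~\cite{BR} are available.

We shall see that the presentation survives nonetheless. The edges of $\Gamma$ are replaced by the sets $\sigma\notin\Lambda$ of $n+1$ colours. Suppose, for instance, that each $k_\lambda-c_1(K_Y)$ is ample, or that $H^1(Y;\ZZ)=0$. Suppose also that the general divisor of each colour is very ample and is not a hyperplane in $\PP^n$. Then the group is generated by central elements $b_\sigma$ and by a copy $\{a_\lambda\}$ of $H^1(Y;\ZZ)$ in each colour, with defining relations
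\begin{equation}\label{intro}
\prod_{\sigma\ni\lambda}b_\sigma^{\int_Y k_{\sigma\sm\lambda}}=1,
\qquad
[a_\lambda,a'_\mu]=\prod_{\sigma\ni\lambda,\mu}b_\sigma^{\int_Y a\,a'\,k_{\sigma\sm\{\lambda,\mu\}}}
\quad(\lambda\ne\mu).
\end{equation}
Here $k_\rho$ is the cup product of the $k_\nu$ with $\nu\in\rho$. For $n=1$ these are the relations of~\cite{BR}. Hyperplanes in $\PP^n$ behave like colours of degree one on a curve, and must be excluded.

It is tempting to expect the same answer for all ample base-point-free systems of dimension greater than $n$. This is false in every dimension $n\ge2$, but there is exactly one obstruction. It occurs when all the colours of some $\sigma$ move in one and the same linear system, and this system maps $Y$ onto a hypersurface of $\PP^{n+1}$ whose complement has non-Abelian fundamental group. Our main result, Theorem~\ref{main}, establishes this criterion and the presentation, even for big systems. Its case $n=1$ is the whole theorem of B\"okstedt and Rom\~ao. Theorem~\ref{exc} determines the group in the obstructed case. For $n\ge2$ we do not treat singular spaces of divisors, or systems that have base points or are not big. For hyperplanes in $\PP^n$ we only reduce the problem to the case where all the divisors are hyperplanes.

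The closest earlier result in higher dimension is due to Shimada~\cite{Shi}. He proved that the complement of the resultant of $n+1$ fixed very ample line bundles has Abelian fundamental group; see also~\cite{Cho} for two polynomials in one variable, and~\cite{Yam} for maps between projective spaces. In our language, this concerns a single set $\sigma$, with each divisor confined to one very ample linear system. We have to deal with arbitrary unions of resultants, which do not cross normally, with line bundles that vary, and with systems that are not very ample. In a different direction, spaces of holomorphic and continuous maps with higher-dimensional source are compared in homology, in a stable range, in~\cite{MM,Aum}.

The plan is as follows. Section~\ref{sec:spaces} introduces the spaces and some tools for handling meridians. In Section~\ref{sec:product} we prove that the group of a union of resultants is the direct product of the groups of its members, and in Section~\ref{sec:single} we compute the factors. In Section~\ref{sec:linking} we let the line bundles vary, and obtain the presentation from a calculation of linking numbers. Section~\ref{sec:examples} contains examples, two of which show that the exceptions above really occur.

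\section{Spaces of coloured divisors}\label{sec:spaces}

In this section we set up the problem and reduce it to one about the complement of a hypersurface. The word \emph{general} always refers to a dense Zariski-open subset.

\subsection{Basic definitions}

Let $B_\lambda$ be the reduced projective variety of effective divisors of class $k_\lambda$ on $Y$, and put $B=\prod_\lambda B_\lambda$. The fibres of the Abel map $B_\lambda\to{\rm Pic}^{k_\lambda}(Y)$ are complete linear systems. Its target is a torus with fundamental group $H^1(Y;\ZZ)$. For a set of colours $\sigma$, let
\[
R_\sigma=\Big\{(D_\lambda)\in B\ \Big|\ \bigcap_{\lambda\in\sigma}D_\lambda\neq\emptyset\Big\}.
\]
As in~\cite{BR}, we call $(\Lambda,\kk)$ a \emph{colour scheme}, and we set
\[
\Div^\kk_+(Y,\Lambda)=B\sm\bigcup_{\sigma\notin\Lambda}R_\sigma,
\qquad
\DB_\kk(Y,\Lambda)=\pi_1\,\Div^\kk_+(Y,\Lambda).
\]

\begin{defn}
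The class $k_\lambda$ is \emph{admissible} if $B_\lambda$ is smooth and connected, and
\begin{itemize}
\item for $n=1$: $k_\lambda\ge1$;
\item for $n\ge2$: for general $D\in B_\lambda$, the system $|D|$ has no base points and defines a generically finite map.
\end{itemize}
An admissible class is \emph{very composite} if $k_\lambda\ge2$ in the first case, and if $\dim|D|>n$ in the second. It is \emph{regular} if the Abel map induces an isomorphism $\pi_1B_\lambda\cong H^1(Y;\ZZ)$. A colour scheme has one of these properties if all its classes do.
\end{defn}

On a curve, $B_\lambda=S^{k_\lambda}Y$ and every very composite class is regular. In any dimension, if $H^1(Y;\ZZ)=0$, then a nonempty $B_\lambda$ is a projective space. If $k_\lambda-c_1(K_Y)$ is ample, it is a projective bundle over ${\rm Pic}^{k_\lambda}(Y)$ by Kodaira vanishing. In both cases smoothness, connectedness and regularity are automatic. Note also that a very ample $D$ has $\dim|D|>n$ unless it is a hyperplane in $Y=\PP^n$.

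\subsection{The resultant hypersurfaces}

Let $\cD_\lambda\subset B\times Y$ be the universal divisor of colour $\lambda$. Then $R_\sigma$ is the projection of $\cI_\sigma=\bigcap_{\lambda\in\sigma}\cD_\lambda$.

\begin{lemma}\label{incidence}
For an admissible colour scheme, $\cI_\sigma$ is irreducible and generically reduced, of codimension $|\sigma|$. If $|\sigma|\le n$, then $R_\sigma=B$. If $|\sigma|\ge n+2$, then $R_\sigma$ has codimension at least two. The $R_\sigma$ with $|\sigma|=n+1$ are distinct irreducible hypersurfaces.
\end{lemma}

\begin{proof}
For every $y\in Y$, the divisors through $y$ form a hypersurface $B_\lambda(y)\subset B_\lambda$. We claim that it is irreducible and generically reduced for general $y$. For $n=1$ it is $y+S^{k_\lambda-1}Y$. For $n\ge2$, the Abel map is a projective bundle with base-point-free fibres over a dense open subset of its image, and there $B_\lambda(y)$ is a bundle of hyperplanes. The rest of $B_\lambda$ has finitely many components, and for general $y$ none of them lies in $B_\lambda(y)$. This proves the claim.

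Thus all fibres of $\cI_\sigma\to Y$ have codimension $|\sigma|$ in $B$, and the general one is irreducible and generically reduced. Since $\cI_\sigma$ is locally defined by $|\sigma|$ equations, each of its components dominates $Y$. The first assertion follows, and with it the one for $|\sigma|\ge n+2$.

General divisors of $n$ colours meet in a nonempty finite set. As $R_\sigma$ is closed, this settles the case $|\sigma|\le n$. A divisor of a further colour can be chosen either to meet this finite set or to miss it. So for $|\sigma|=n+1$ the map $\cI_\sigma\to R_\sigma$ is generically finite, and membership of $R_\sigma$ depends on exactly the colours in $\sigma$.
\end{proof}

To avoid the empty space, \emph{we assume from now on that every set of at most $n$ colours belongs to $\Lambda$.} Put
\[
\cE=\{\sigma\notin\Lambda:\ |\sigma|=n+1\},
\qquad\text{so that}\qquad
\DB_\kk(Y,\Lambda)=\pi_1\Big(B\sm\bigcup_{\sigma\in\cE}R_\sigma\Big).
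\]
For $\sigma\in\cE$, let $e_\sigma$ be the degree of $\cI_\sigma\to R_\sigma$, and write
\[
\langle\omega\rangle_\sigma=\frac1{e_\sigma}\int_Y\omega
\qquad\text{for }\omega\in H^{2n}(Y;\ZZ).
\]
We have $e_\sigma=1$ if $n=1$, or if the general divisor of some colour in $\sigma$ is very ample. Indeed, a general divisor of that colour through one point of a given finite set misses the other points.

\begin{defn}
In a very composite colour scheme, $\sigma\in\cE$ is \emph{exceptional} if $n\ge2$ and both of the following hold:
\begin{itemize}
\item all the $B_\lambda$ with $\lambda\in\sigma$ are equal to one complete linear system of dimension $n+1$;
\item the image $X_\sigma\subset\PP^{n+1}$ of $Y$ under this system has $\pi_1(\PP^{n+1}\sm X_\sigma)$ non-Abelian.
\end{itemize}
Otherwise $\sigma$ is \emph{ordinary}.
\end{defn}

\begin{remark}\label{ordinary}
The complement of a smooth hypersurface in $\PP^{n+1}$ has cyclic fundamental group~\cite{Zar,HL}. Hence $\sigma$ is ordinary as soon as it contains one colour whose general divisor is very ample, or one colour with $\dim B_\lambda\ge n+2$.
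\end{remark}

\subsection{Generalities on meridians}

Let $R$ be a hypersurface in a smooth connected variety $M$. A \emph{meridian} of a component $R'$ of $R$ is an element of $\pi_1(M\sm R)$ freely homotopic to the boundary of a small holomorphic disc transverse to $R'$ at a smooth point of $R$. The meridians of $R'$ form a conjugacy class. Filling in some components of $R$ gives a surjection of fundamental groups, whose kernel is generated by their meridians.

We use two classical theorems. First, a morphism of varieties is a topologically locally trivial fibration over a dense Zariski-open subset of its target, compatibly with any given finite family of subvarieties of the source~\cite{Ver}. Second, the fundamental group of the complement of a hypersurface in $\CC^m$, $m\ge2$, does not change on restriction to a general affine plane~\cite{HL}.

\begin{lemma}\label{fibre}
Let $f:M\to W$ be a dominant morphism with connected general fibre $M_w$, and let $R'$ be a component of $R$ that dominates $W$. Then the meridians of $R'$ are precisely the images of the meridians, in $M_w\sm R$, of the components of $R'\cap M_w$.
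\end{lemma}

\begin{proof}
By generic smoothness, these images are meridians of $R'$. Let $O\subset W$ be a dense Zariski-open set of general points over which $f$ is locally trivial, compatibly with the components of $R$. Transport along a loop in $f^{-1}(O)\sm R$ permutes the meridians of $R'\cap M_w$, and acts on their images by conjugation. Every element of $\pi_1(M\sm R)$ is represented by such a loop. So the images fill a conjugacy class.
\end{proof}

The next lemma is in the spirit of the product theorem of Oka and Sakamoto~\cite{OS}, and the one after it is a special case of that theorem.

\begin{lemma}\label{commute}
Let $R,R'\subset\CC^m$, $m\ge2$, be hypersurfaces without a common component. Suppose that every meridian of $R$ commutes with every meridian of $R'$ in $\pi_1(\CC^m\sm(R\cup R'))$. Then the natural map from this group to $\pi_1(\CC^m\sm R)\times\pi_1(\CC^m\sm R')$ is an isomorphism.
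\end{lemma}

\begin{proof}
We may take $m=2$. Choose a general linear projection to $\CC$. The complement of $R\cup R'$ in a general fibre has a free fundamental group ${\sf F}*{\sf F}'$, where ${\sf F}$ is generated by meridians of $R$ and ${\sf F}'$ by meridians of $R'$. By van Kampen's theorem~\cite{vK}, $\pi_1(\CC^2\sm(R\cup R'))$ is its quotient by the relations $x=\beta(x)$, where $\beta$ runs through the braid monodromies of the loops that avoid the critical values.

By hypothesis, we may replace ${\sf F}*{\sf F}'$ by ${\sf F}\times{\sf F}'$. On this product, $\beta$ acts factorwise by the monodromies of the same loop for $R$ and for $R'$. The quotient is therefore the product of the van Kampen quotients for $R$ and for $R'$.
\end{proof}

Let $W$ be a vector space of dimension at least three, and $F$ a finite subset of the projective space of lines in $W^*$. We write $H_F\subset W$ for the union of the corresponding hyperplanes. A partition $F=F_1\sqcup\dots\sqcup F_d$ will be called \emph{transverse} if any three distinct collinear points of $F$ lie in the same part.

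\begin{lemma}\label{OS}
For a transverse partition, $\pi_1(W\sm H_F)=A_1\times\dots\times A_d$, where $A_i$ is generated by the meridians of $H_{F_i}$ and maps isomorphically onto $\pi_1(W\sm H_{F_i})$.
\end{lemma}

\begin{proof}
The theorem of~\cite{OS} says that if curves $C,C'\subset\CC^2$ meet in $\deg C\cdot\deg C'$ distinct points, then $\pi_1(\CC^2\sm(C\cup C'))$ is naturally the product of $\pi_1(\CC^2\sm C)$ and $\pi_1(\CC^2\sm C')$. By transversality, this applies to the traces of $H_{F_1}$ and $H_{F\sm F_1}$ on a general affine plane. Now use induction on $d$.
\end{proof}

\section{A product theorem for resultants}\label{sec:product}

In this section and the next, we fix a globally generated line bundle $L_\lambda$ for each colour. We put $V_\lambda=H^0(Y,L_\lambda)$, and assume that the associated map $\phi_\lambda:Y\to\PP^{N_\lambda}$ is generically finite. The colour is \emph{linear} if $N_\lambda=n$, and \emph{nonlinear} if $N_\lambda>n$.

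For $s=(s_\lambda)\in V=\prod_\lambda V_\lambda$ and a set of colours $\rho$, let $Z_\rho\subset Y$ be the common zero locus of the $s_\lambda$ with $\lambda\in\rho$. For $|\sigma|=n+1$ we use the symbol $R_\sigma$ also for $\{s\in V: Z_\sigma\ne\emptyset\}$. This is the generically finite image of a vector bundle over $Y$, and is an irreducible hypersurface. We set
\[
U_\cE=V\sm\bigcup_{\sigma\in\cE}R_\sigma,\qquad \Pi_\sigma=\pi_1(V\sm R_\sigma).
\]
As many as $n+2$ of these hypersurfaces pass through the codimension-two locus where $n+2$ sections have a common zero. So the theorem of Oka and Sakamoto does not apply to them directly. We shall apply it inside one factor $V_\lambda$ instead.

\subsection{Points in general position}

Let $s$ be general and $|\rho|\le n$. By Bertini's theorems, $Z_\rho$ is a nonempty transverse intersection of dimension $n-|\rho|$, every $\phi_\lambda$ is generically finite on it, and it is irreducible if $|\rho|<n$.

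We shall repeatedly move points, as follows. Suppose that $s_\mu$ vanishes at some points whose images under $\phi_\mu$ are linearly independent. If we displace the points slightly, then a small perturbation of $s_\mu$ vanishes at the new points, and the perturbed $s$ is still general.

For $|\tau|=n$, the points of $Z_\tau$ form an unramified covering of a dense open subset of $V$. After shrinking this subset, any coincidence or collinearity among the images of such points \emph{persists}: if it holds at $s$, it holds for the continuations of the points to all nearby values of $s$.

\begin{lemma}\label{noline}
If $\lambda$ is nonlinear and $|\rho|<n$, then for general $s$ the set $\phi_\lambda(Z_\rho)$ is not contained in a line. The colour $\lambda$ may belong to $\rho$.
\end{lemma}

\begin{proof}
Otherwise $\phi_\lambda(Z_\rho)$ is a line for general $s$. Choose two points of $Z_\rho$ that are separated by every $\phi_\mu$. Every nearby pair of points of $Y$ lies on a nearby $Z_\rho$, so the line through their images is contained in $\phi_\lambda(Y)$. Such pairs are Zariski dense in $Y^2$. Hence $\phi_\lambda(Y)$ contains all its secant lines, and is a linear space. As it spans $\PP^{N_\lambda}$, we get $N_\lambda=n$, a contradiction.
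\end{proof}

\begin{lemma}\label{transverse}
Let $\lambda$ be nonlinear and $s$ general. The finite sets $\phi_\lambda(Z_\tau)$, for $|\tau|=n$ and $\lambda\notin\tau$, are disjoint and form a transverse partition of their union.
\end{lemma}

\begin{proof}
\emph{Claim: if $\tau\ne\tau'$ have $n$ elements, then $\phi_\mu(Z_\tau)\cap\phi_\mu(Z_{\tau'})=\emptyset$ for every colour $\mu$.}

Take $\nu\in\tau\sm\tau'$. Only finitely many points of the curve $Z_{\tau\sm\nu}$ are mapped into $\phi_\mu(Z_{\tau'})$. They do not depend on $s_\nu$, and a general $s_\nu$ vanishes at none of them. This proves the claim, and in particular the disjointness.

Suppose now that points $x_i\in Z_{\tau_i}$, $i=1,2,3$, have distinct collinear images under $\phi_\lambda$, and that the $\tau_i$ are not all equal. We number them so that $\tau_3$ differs from both $\tau_1$ and $\tau_2$. The set $\rho=\tau_1\cap\tau_2\cap\tau_3$ has fewer than $n$ elements.

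Let $x\in Z_\rho$ be close to $x_3$. A colour $\mu\in\tau_3\sm\rho$ belongs to $\tau_i$ for at most one $i\in\{1,2\}$, and for that $i$ the claim gives $\phi_\mu(x_i)\ne\phi_\mu(x_3)$. So we can perturb each such $s_\mu$ to vanish at $x$, while it keeps vanishing at $x_i$ if $\mu\in\tau_i$. We leave the other sections unchanged. This moves $x_3$ to $x$ and fixes $x_1$ and $x_2$.

Since the collinearity persists, $\phi_\lambda$ maps a nonempty open subset of $Z_\rho$ into a fixed line. As $Z_\rho$ is irreducible, this contradicts Lemma~\ref{noline}.
\end{proof}

\subsection{Splitting off one resultant}

\begin{thm}\label{product}
If $\sigma\in\cE$ contains a nonlinear colour, then the natural map
\[
\pi_1U_\cE\longrightarrow\Pi_\sigma\times\pi_1U_{\cE\sm\{\sigma\}}
\]
is an isomorphism. In particular, $\pi_1U_\cE\cong\prod_{\sigma\in\cE}\Pi_\sigma$ if every $\sigma\in\cE$ contains a nonlinear colour.
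\end{thm}

\begin{proof}
Let $\lambda\in\sigma$ be nonlinear, choose a general base point, and project $V$ along $V_\lambda$. The fibre through the base point meets $U_\cE$ in $\Phi=V_\lambda\sm H_F$, where $F$ is the union of the sets
\[
F_{\sigma'}=\phi_\lambda(Z_{\sigma'\sm\lambda}),\qquad \lambda\in\sigma'\in\cE .
\]
By Lemmas~\ref{transverse} and~\ref{OS}, the subgroup $A\subset\pi_1\Phi$ generated by the meridians of $H_{F_\sigma}$ maps isomorphically onto $\pi_1(V_\lambda\sm H_{F_\sigma})$. By Lemma~\ref{fibre}, the image of $A$ in $\pi_1U_\cE$ is the normal subgroup $K$ generated by all meridians of $R_\sigma$.

Let $\sigma'$ be any other member of $\cE$, and take $\mu\in\sigma'\sm\sigma$. Lemma~\ref{fibre}, applied to the projection along $V_\mu$, provides a meridian $\gamma$ of $R_{\sigma'}$ along which only $s_\mu$ varies. After a small perturbation within $V_\mu$, this loop lies over the open set where the first projection is locally trivial.

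Transport along $\gamma$ defines an automorphism $\theta$ of $\pi_1\Phi$, which induces conjugation by $\gamma$ on the image in $\pi_1U_\cE$. It permutes the meridians of $H_{F_\sigma}$, so it preserves $A$. On the other hand, since $\mu\notin\sigma$, neither $F_\sigma$ nor the base point $s_\lambda$ moves along $\gamma$. Hence $\theta$ induces the identity on $\pi_1(V_\lambda\sm H_{F_\sigma})$, and therefore on $A$.

Thus $\gamma$ centralises $K$. Since $K$ is normal, so does every meridian of $R_{\sigma'}$. The theorem now follows from Lemma~\ref{commute}.
\end{proof}

\section{The case of a single resultant}\label{sec:single}

We now compute the factors $\Pi_\sigma$. For very ample bundles they are infinite cyclic by Shimada's theorem~\cite{Shi}; our aim is to find out exactly how far this extends. Throughout the section, $n\ge2$ and $\sigma$ is a set of $n+1$ nonlinear colours. For distinct $\lambda,\mu\in\sigma$ and general $s$, we consider the smooth connected curve $C_{\lambda\mu}=Z_{\sigma\sm\{\lambda,\mu\}}$.

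\begin{lemma}\label{planar}
Suppose that $\phi_\mu(C_{\lambda\mu})$ lies in a plane for all distinct $\lambda,\mu\in\sigma$. Then the $L_\lambda$ with $\lambda\in\sigma$ are all isomorphic, and $N_\lambda=n+1$.
\end{lemma}

\begin{proof}
Take distinct $\mu,\nu\in\sigma$ and a third colour $\lambda\in\sigma$. The variety $T=\phi_\mu(Z_\nu)$ is irreducible of dimension $n-1$. By Lemma~\ref{noline}, three general points of $C_{\lambda\mu}\subset Z_\nu$ have independent images in every colour of $\sigma$. Keeping $s_\nu$ fixed, we can therefore move $C_{\lambda\mu}$ through any nearby triple of points of $Z_\nu$. Consequently, for a Zariski-dense set of triples in $Z_\nu^3$, the images span a plane that contains a curve of $T$.

Let $c$ be the codimension of $T$ in its linear span. A general $c$-plane in the span meets $T$ in a finite set, which spans that $c$-plane~\cite[Lecture~18]{Har}. If $c\ge2$, we obtain a triple whose images span a plane meeting $T$ in a finite set. This is a Zariski-open condition on triples, so it contradicts the previous paragraph. Hence $T$ spans a space of dimension at most $n$.

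As $N_\mu>n$, some nonzero section of $L_\mu$ vanishes on the reduced divisor $Z_\nu$. So $L_\mu\otimes L_\nu^{-1}$ has a nonzero section. By symmetry its inverse has one too, and $L_\mu\cong L_\nu$. The sections vanishing on $Z_\nu$ are then the multiples of $s_\nu$. Thus $T$ spans a hyperplane, and $N_\mu=n+1$.
\end{proof}

\begin{proposition}\label{nonplanar}
If $\phi_\mu(C_{\lambda\mu})$ does not lie in a plane for some distinct $\lambda,\mu\in\sigma$, then $\Pi_\sigma\cong\ZZ$.
\end{proposition}

\begin{proof}
Fix general sections in the colours other than $\lambda$ and $\mu$, and write $C=C_{\lambda\mu}$. Let $R\subset V_\lambda\times V_\mu$ consist of the pairs with a common zero on $C$. A general $s_\mu$ cuts $\phi_\mu(C)$ in $d\ge3$ points $p_1,\dots,p_d$. By the general position theorem~\cite[Ch.~III, \S1]{ACGH}, no three of them are collinear. Put
\[
Q_i=C\cap\phi_\mu^{-1}(p_i),\qquad F_i=\phi_\lambda(Q_i),\qquad F=\bigcup_iF_i .
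\]
The complement of $R$ in the fibre over $s_\mu$ is $\Phi=V_\lambda\sm H_F$. As $\Pi_\sigma$ is generated by meridians, Lemma~\ref{fibre} shows that $\pi_1\Phi\to\Pi_\sigma$ is surjective.

\emph{Claim 1: the $F_i$ form a transverse partition of $F$.}

Let $x_3\in Q_j$, and let $x_1,x_2$ be points of $\bigcup_{i\ne j}Q_i$, possibly equal. Since $p_j$ is not in the span of $\phi_\mu(x_1)$ and $\phi_\mu(x_2)$, we can perturb $s_\mu$ so as to move $x_3$ freely along $C$ while fixing $x_1$ and $x_2$. By persistence and Lemma~\ref{noline}, $\phi_\lambda(x_3)$ is not in the span of $\phi_\lambda(x_1)$ and $\phi_\lambda(x_2)$. This gives disjointness. It also gives transversality, because among three points that are not all in one part, there is one whose part contains neither of the other two.

By Lemma~\ref{OS}, $\pi_1\Phi=A_1\times\dots\times A_d$. Let $\bar A_i$ be the image of $A_i$ in $\Pi_\sigma$.

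\emph{Claim 2: all the $\bar A_i$ are equal.}

Let $O\subset V_\mu$ be a dense open set of general sections, over which the projection and the partition are locally trivial. Put $U_O=(V_\lambda\times O)\sm R$. We have $V_\lambda\times\{s_\mu\}\subset R$ only if $s_\mu$ vanishes on all of $C$, which is a condition of codimension at least four. So if $\Delta$ is a hypersurface component of $V_\mu\sm O$, then $V_\lambda\times\Delta\not\subset R$, and the meridians of $V_\lambda\times\Delta$ in $U_O$ become trivial in $\Pi_\sigma$. Their projections normally generate $\pi_1O$, and $\pi_1U_O\to\pi_1O$ is onto. Hence every element of $\pi_1O$ lifts to a loop in $U_O$ that is trivial in $\Pi_\sigma$.

The variety $\{(s_\mu,x)\in V_\mu\times C: s_\mu(x)=0\}$ is a vector bundle over $C$, so it is irreducible. Thus $\pi_1O$ permutes the zeros of $s_\mu$ transitively, and with them the sets $Q_i$. Given $i$ and $j$, we can therefore find a loop in $U_O$, trivial in $\Pi_\sigma$, along which transport carries $A_i$ to $A_j$. This proves Claim~2.

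We conclude that $\Pi_\sigma=\bar A_1=\bar A_2$. Since $\bar A_1$ and $\bar A_2$ commute, $\Pi_\sigma$ is Abelian. It equals $H_1(V\sm R_\sigma;\ZZ)$, which is $\ZZ$ because $R_\sigma$ is irreducible.
\end{proof}

The last step is the familiar reason why a symmetric square has Abelian fundamental group. The sets $Q_i$ take over the part played in~\cite{BR} by the different strands of one colour.

\begin{thm}\label{single}
The group $\Pi_\sigma$ is infinite cyclic, except possibly when all the $L_\lambda$ with $\lambda\in\sigma$ are isomorphic to a bundle $L$ mapping $Y$ onto a hypersurface $X\subset\PP^{n+1}$. In that case
\[
\Pi_\sigma\cong\pi_1(\CC^{n+2}\sm\hat X),
\]
where $\hat X$ is the affine cone, and the loop multiplying any one section by ${\rm e}^{2\pi{\rm i}t}$ corresponds to the scalar loop $t\mapsto{\rm e}^{2\pi{\rm i}t}v$. This group is infinite cyclic if and only if $\pi_1(\PP^{n+1}\sm X)$ is Abelian.
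\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{planar} and Proposition~\ref{nonplanar}. In the remaining case, consider the map
\[
(s_0,\dots,s_n)\longmapsto s_0\wedge\dots\wedge s_n\in{\textstyle\bigwedge^{n+1}}H^0(L)\cong H^0(L)^*=\CC^{n+2}.
\]
If the sections are independent, their image spans the point of $\PP^{n+1}$ where the corresponding hyperplanes meet. If they are dependent, the hyperplanes contain a common line, which meets $X$. So $R_\sigma$ is the preimage of $\hat X$. Away from the origin the map is a fibre bundle with connected and simply connected fibre ${\rm SL}_{n+1}(\CC)$. This gives the isomorphism, and the statement about loops.

Finally, the scalar loop is central, and the quotient by it is $\pi_1(\PP^{n+1}\sm X)$. If this quotient is Abelian, it is cyclic because $X$ is irreducible. Then $\Pi_\sigma$ is Abelian, hence infinite cyclic. The converse is clear.
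\end{proof}

\section{Linking numbers and the presentation}\label{sec:linking}

We return to a very composite colour scheme $(\Lambda,\kk)$ in any dimension $n\ge1$. The inclusion into $B$ induces a surjection
\[
h:\DB_\kk(Y,\Lambda)\longrightarrow\pi_1B=\prod_\lambda\pi_1B_\lambda,
\]
whose kernel is generated by the meridians of the $R_\sigma$, $\sigma\in\cE$. We first show that these are central for ordinary $\sigma$, and then find all the relations.

\subsection{Central meridians}

\begin{lemma}\label{central}
If $\sigma\in\cE$ is ordinary, then $R_\sigma$ has only one meridian in $\DB_\kk(Y,\Lambda)$. In other words, its meridian is central.
\end{lemma}

\begin{proof}
Let $n\ge2$. We apply Lemma~\ref{fibre} to the product of the Abel maps, viewed as a map from $B$ onto its image. The general fibre is a product $\prod_\lambda|L_\lambda|$, with all colours nonlinear in the sense of Section~\ref{sec:product}. The complement $\Psi$ of the resultants in this fibre is the quotient by $(\CC^*)^r$ of the part of $U_\cE$ where all $s_\lambda\ne0$. The omitted part has codimension at least two, so $\pi_1\Psi$ is a quotient of $\pi_1U_\cE$.

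The $L_\lambda$ are chosen independently. Thus two of them are isomorphic only if the corresponding varieties $B_\lambda$ are one and the same linear system. As $\sigma$ is ordinary, Theorem~\ref{single} gives $\Pi_\sigma\cong\ZZ$. By Theorem~\ref{product}, the meridian of $R_\sigma$ is central in $\pi_1U_\cE$, and hence in $\pi_1\Psi$. So there is only one meridian in the fibre, and Lemma~\ref{fibre} gives the result.

Let $n=1$ and $\sigma=\{\lambda,\mu\}$. We apply Lemma~\ref{fibre} to the projection forgetting $D_\lambda$. The general fibre of the configuration space is $S^{k_\lambda}(Y\sm F)$ for a finite set $F$. Its fundamental group is Abelian, since $k_\lambda\ge2$. So each point $x$ of $D_\mu$ contributes one meridian $m_x$, and there are no others. Given two such points $x$ and $x'$, take a half twist exchanging them along an arc that avoids all the other points of the configuration. It conjugates $m_x$ to $m_{x'}$. It is also null-homotopic, because $x$ and $x'$ may collide. Hence $m_x=m_{x'}$.
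\end{proof}

For ordinary $\sigma$, we let $b_\sigma$ be the inverse of this meridian. With this sign, our formulas specialise to the presentation in~\cite{BR}.

\subsection{Intersections with the resultants}

Let $u:S\to B$ be a map from a closed connected oriented surface. By Lemma~\ref{incidence}, the class of $\cI_\sigma$ is the product of the classes $[\cD_\nu]$, $\nu\in\sigma$, and it pushes forward to $e_\sigma[R_\sigma]$. Therefore
\begin{equation}\label{intersection}
R_\sigma\cdot u=\frac1{e_\sigma}\int_{S\times Y}\ \prod_{\nu\in\sigma}(u\times{\rm id})^*[\cD_\nu].
\end{equation}
For each colour $\lambda$, let $P_\lambda$ be the vector indexed by $\cE$ whose $\sigma$-entry is $\langle k_{\sigma\sm\lambda}\rangle_\sigma$ if $\lambda\in\sigma$, and zero otherwise.

\begin{lemma}\label{spheres}
The vectors $(R_\sigma\cdot u)_{\sigma\in\cE}$, for all maps $u:S^2\to B$, form the subgroup of $\ZZ^\cE$ generated by $P_1,\dots,P_r$.
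\end{lemma}

\begin{proof}
Let $\eta$ be the positive generator of $H^2(S^2;\ZZ)$. We have $(u\times{\rm id})^*[\cD_\nu]=k_\nu+c_\nu\eta$, where $c_\nu\in\ZZ$ is the intersection number of the $\nu$-component of $u$ with $B_\nu(y)$. By~(\ref{intersection}), the vector in question is $\sum_\nu c_\nu P_\nu$.

It remains to find a sphere in each $B_\nu$ with $c_\nu=1$. Any linear pencil will do, and pencils exist for $n\ge2$. For $n=1$ the question is purely topological, so we may give $Y$ a complex structure admitting a pencil of degree two, and add $k_\nu-2$ fixed points to it.
\end{proof}

\begin{proposition}\label{kernel}
If every $\sigma\in\cE$ is ordinary, then $(m_\sigma)\mapsto\prod_\sigma b_\sigma^{m_\sigma}$ induces an isomorphism from
\[
E_\kk(Y,\Lambda):=\ZZ^\cE/\langle P_1,\dots,P_r\rangle
\]
onto the kernel of $h$.
\end{proposition}

\begin{proof}
A loop in the kernel bounds a disc $\delta$ in $B$, which we can make transverse to $\bigcup_{\sigma\in\cE} R_\sigma$. We think of $R_\sigma\cdot\delta$ as a linking number of the loop with $R_\sigma$. Removing small discs around the intersection points and using Lemma~\ref{central}, we find
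\begin{equation}\label{disc}
[\partial\delta]=\prod_{\sigma\in\cE}b_\sigma^{-R_\sigma\cdot\delta}.
\end{equation}
In particular the map is surjective, and every sphere $u$ gives a relation with exponents $R_\sigma\cdot u$.

Conversely, $\prod b_\sigma^{m_\sigma}$ bounds a disc made of meridian discs, which has $R_\sigma\cdot\delta=-m_\sigma$. If this loop is trivial, it also bounds a disc missing all the $R_\sigma$. The two discs form a sphere whose intersection numbers, for a suitable orientation, are the $m_\sigma$. Lemma~\ref{spheres} completes the proof.
\end{proof}

\subsection{The main theorem}

We can now put the pieces together. Choose a basis $a_1,\dots,a_{2q}$ of $H^1(Y;\ZZ)$.

\begin{thm}\label{main}
Let $Y$ be a smooth connected projective variety of dimension $n\ge1$. Let $(\Lambda,\kk)$ be a very composite colour scheme with $\Div^\kk_+(Y,\Lambda)\ne\emptyset$.

{\rm(a)} The kernel of $h$ is central if and only if no $\sigma\in\cE$ is exceptional. In that case there is a central extension
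\[
0\to E_\kk(Y,\Lambda)\to\DB_\kk(Y,\Lambda)\xrightarrow{\ h\ }\prod_\lambda\pi_1B_\lambda\to1 .
\]
If some $\sigma$ is exceptional, then $\DB_\kk(Y,\Lambda)$ is not nilpotent.

{\rm(b)} Suppose that the scheme is regular and that no $\sigma$ is exceptional. Then $\DB_\kk(Y,\Lambda)$ has a presentation with generators $b_\sigma$ $(\sigma\in\cE)$ and $a_{\lambda,\ell}$ $(1\le\lambda\le r$, $1\le\ell\le2q)$, and the following relations:
\begin{enumerate}
\item[(i)] every $b_\sigma$ is central;
\item[(ii)] $\displaystyle\prod_{\sigma\ni\lambda}b_\sigma^{\langle k_{\sigma\sm\lambda}\rangle_\sigma}=1$ for every colour $\lambda$;
\item[(iii)] $[a_{\lambda,\ell},a_{\lambda,\ell'}]=1$;
\item[(iv)] $\displaystyle[a_{\lambda,\ell},a_{\mu,\ell'}]=\prod_{\sigma\ni\lambda,\mu}b_\sigma^{\langle a_\ell\,a_{\ell'}\,k_{\sigma\sm\{\lambda,\mu\}}\rangle_\sigma}$ for $\lambda\ne\mu$.
\end{enumerate}
All the exponents are integers.
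\end{thm}

\begin{proof}
(a) If no $\sigma$ is exceptional, apply Lemma~\ref{central} and Proposition~\ref{kernel}.

Suppose that $\sigma$ is exceptional. Sending a configuration to the intersection point of the $n+1$ hyperplanes with colours in $\sigma$ makes $B\sm R_\sigma$ a fibre bundle over $\PP^{n+1}\sm X_\sigma$ with connected fibres. So $\DB_\kk(Y,\Lambda)$ maps onto $\pi_1(\PP^{n+1}\sm X_\sigma)$. The meridians of $R_\sigma$ map onto those of $X_\sigma$, which generate this non-Abelian group. Hence they are not central. Moreover, a non-Abelian group with cyclic Abelianisation is not nilpotent.

(b) Choose $a_{\lambda,\ell}$ so that $h(a_{\lambda,\ell})$ is $a_\ell$ in the factor $\pi_1B_\lambda=H^1(Y;\ZZ)$, and is trivial in the other factors. Under the standard identification of $\pi_1{\rm Pic}^{k_\lambda}(Y)$ with $H^1(Y;\ZZ)$, this means that $[\cD_\nu]$ pulls back to $k_\nu+\delta_{\nu\lambda}\,{\rm d}t\wedge a_\ell$ on $S^1\times Y$.

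Since $\pi_1B$ is Abelian, the commutator $a_{\lambda,\ell}\,a_{\mu,\ell'}\,a_{\lambda,\ell}^{-1}\,a_{\mu,\ell'}^{-1}$ bounds a square in $B$. This defines a map $u$ from a torus with coordinates $t_1,t_2$, for which
\[
(u\times{\rm id})^*[\cD_\nu]=k_\nu+\delta_{\nu\lambda}\,{\rm d}t_1\wedge a_\ell+\delta_{\nu\mu}\,{\rm d}t_2\wedge a_{\ell'}+c_\nu\,{\rm d}t_1\wedge{\rm d}t_2
\]
with $c_\nu\in\ZZ$. Substituting into~(\ref{intersection}), we get
\[
R_\sigma\cdot u=\sum_{\nu\in\sigma}c_\nu\langle k_{\sigma\sm\nu}\rangle_\sigma-\langle a_\ell\,a_{\ell'}\,k_{\sigma\sm\{\lambda,\mu\}}\rangle_\sigma,
\]
where the last term is present only if $\lambda$ and $\mu$ are distinct elements of $\sigma$. The first sum is the $\sigma$-entry of $\sum c_\nu P_\nu$, which is an integral vector and is zero in $E_\kk(Y,\Lambda)$. Hence the last term is an integer, and~(\ref{disc}) gives (iii) and (iv).

Relations (i) and (ii) hold by part (a). So we have a homomorphism from the group $G$ defined by the presentation to $\DB_\kk(Y,\Lambda)$. The subgroup of $G$ generated by the $b_\sigma$ is a quotient of $E_\kk(Y,\Lambda)$, so it maps isomorphically onto $\ker h$ by Proposition~\ref{kernel}. The quotient of $G$ by this subgroup is free Abelian on the $a_{\lambda,\ell}$, and maps isomorphically onto $\pi_1B$. The homomorphism is therefore an isomorphism.
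\end{proof}

For $n=1$, the set $\cE$ consists of the edges of $\Gamma$, none of which is exceptional. The exponents in (ii) are the degrees $k_\mu$, and those in (iv) are intersection numbers of $1$-cycles. We thus recover the theorem of~\cite{BR}. For very ample classes, Remark~\ref{ordinary} and the equality $e_\sigma=1$ give the presentation~(\ref{intro}).

The next result completes the determination of the group for all regular very composite schemes.

\begin{thm}\label{exc}
Suppose that a regular very composite colour scheme has an exceptional set. Then $H^1(Y;\ZZ)=0$ and
\[
\DB_\kk(Y,\Lambda)\cong
\Big(\prod_{\sigma\ {\rm ordinary}}\ZZ\ \times\prod_{\sigma\ {\rm exceptional}}\pi_1(\CC^{n+2}\sm\hat X_\sigma)\Big)\Big/\langle z_1,\dots,z_r\rangle .
\]
The central element $z_\lambda$ has trivial $\sigma$-component if $\lambda\notin\sigma$. If $\lambda\in\sigma$, this component is $\langle k_{\sigma\sm\lambda}\rangle_\sigma$ for ordinary $\sigma$, and the scalar loop for exceptional $\sigma$.
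\end{thm}

\begin{proof}
One of the $B_\lambda$ is a projective space, so $H^1(Y;\ZZ)=0$ by regularity. Hence every $B_\lambda$ is a linear system $|L_\lambda|$. As in the proof of Lemma~\ref{central}, the group is the quotient of $\pi_1U_\cE$ by the loops $z_\lambda$ that multiply $s_\lambda$ by ${\rm e}^{2\pi{\rm i}t}$. Now apply Theorems~\ref{product} and~\ref{single}. For ordinary $\sigma$, the class of $z_\lambda$ in $\Pi_\sigma=\ZZ$ is the degree in $s_\lambda$ of the reduced equation of $R_\sigma$. This is the intersection number with a pencil, computed in Lemma~\ref{spheres}.
\end{proof}

\section{Some examples}\label{sec:examples}

The first two examples test the hypotheses of Theorem~\ref{main}. Both use the fact that a dominant morphism of smooth connected varieties has image of finite index on fundamental groups~\cite[Lemma~1.5]{Nor}. The other two show phenomena that do not occur on curves.

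\begin{example}
Let $Y=\PP^n$, with colours of degrees $d_\lambda\ge1$. If all $d_\lambda\ge2$, then the divisor braid group is the Abelian group $E_\kk(\PP^n,\Lambda)$.

Now take $n+3$ colours of degree one, and forbid every set of $n+1$ colours. The first $n-1$ hyperplanes meet in a line, on which the other four cut out distinct points. Their cross-ratio is a dominant morphism to $\CC\sm\{0,1\}$, so the divisor braid group is not virtually solvable. Thus the one very ample class that we have excluded is a true exception.

For mixed degrees, let $\cE_1\subset\cE$ consist of the sets all of whose colours have degree one. Theorem~\ref{product} and Shimada's theorem~\cite{Shi} give
\[
\pi_1U_\cE\cong\pi_1U_{\cE_1}\times\ZZ^{\cE\sm\cE_1},
\]
and $\DB_\kk(\PP^n,\Lambda)$ is the quotient by the $r$ central loops $z_\lambda$. So any failure of commutativity comes from the hyperplanes alone.
\end{example}

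\begin{example}
We construct exceptional sets for every $n\ge2$, adapting Zariski's cuspidal sextic~\cite{Zar}. Let $f$ and $g$ be general forms of degrees $4$ and $6$ in $x_0,\dots,x_{n+1}$. Give $t$ weight two, and put
\[
Y=\{t^2=f(x),\ t^3=g(x)\}\subset\PP(1,\dots,1,2).
\]
This misses the singular point of the ambient space, and it is smooth of dimension $n$ by generic smoothness. Its coordinate ring $S$ is Cohen--Macaulay of dimension $n+1\ge3$. Hence $H^0(Y,\cO(j))=S_j$ and $H^1(Y,\cO)=0$. So $Y$ is connected, and the sections of $L=\cO(1)$ are spanned by the $x_i$.

They map $Y$ bijectively onto the hypersurface $X=\{f^3=g^2\}$. In particular $L$ is ample, and its class is regular and very composite. The morphism
\[
(f,g):\CC^{n+2}\sm\hat X\longrightarrow\CC^2\sm\{u^3=v^2\}
\]
is dominant, and the fundamental group of its target is the braid group on three strands. So neither $\pi_1(\CC^{n+2}\sm\hat X)$ nor its central quotient $\pi_1(\PP^{n+1}\sm X)$ is virtually solvable.

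Any forbidden set of $n+1$ colours of class $c_1(L)$ is therefore exceptional. This shows that the bound $\dim B_\lambda\ge n+2$ in Remark~\ref{ordinary} is sharp. It also shows that very ampleness cannot be weakened there to the requirement that the linear system separate points.
\end{example}

\begin{example}
Let $(Y,\theta)$ be a principally polarised Abelian surface. Take three colours of class $d\theta$, $d\ge3$, and let $\Lambda$ be the boundary of a triangle, which corresponds to the toric target $\PP^2$. These classes are very ample and regular. There is one central generator $b$, of order $\int_Y(d\theta)^2=2d^2$.

The form $\int_Ya\,a'\,\theta$ is unimodular, so the commutator subgroup is generated by $b^d$. Hence
\[
H_1(\Div^\kk_+(Y,\Lambda);\ZZ)\cong\ZZ^{12}\oplus\ZZ_d .
\]
On a curve of positive genus, by contrast, the kernel of $h$ is always the commutator subgroup, and the first homology is torsion free.
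\end{example}

\begin{example}
On a curve, the rank of $E_\kk$ does not depend on $\kk$; see~\cite[\S7.1]{BR}. This fails on $Y=\PP^1\times\PP^1$. Take five colours $0,1,1',2,2'$, and let $\cE$ consist of the four sets $\{0,i,j\}$ with $i\in\{1,1'\}$ and $j\in\{2,2'\}$. Write $b_{ij}$ for the generators, additively. Over $\QQ$, the relations (ii) for the colours other than $0$ say that
\[
b_{12}=-b_{12'}=-b_{1'2}=b_{1'2'}.
\]
The relation for the colour $0$ then reads
\[
\Big(\int_Y(k_1-k_{1'})(k_2-k_{2'})\Big)\,b_{12}=0 .
\]
If all the classes have bidegree $(1,1)$, then $E_\kk(Y,\Lambda)$ has rank one. If instead $k_1=k_2=(1,2)$ and $k_{1'}=k_{2'}=(2,1)$, the integral is $-2$ and the group is finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{Aum} A.~Aumonier, The topology of spaces of holomorphic maps to projective space, arXiv:2402.05500.

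\bibitem{Bap} J.~M.~Baptista, Vortex equations in Abelian gauged sigma-models, \emph{Comm. Math. Phys.} \textbf{261} (2006), 161--194.

\bibitem{BR} M.~B\"okstedt and N.~M.~Rom\~ao, Divisor braids, arXiv:1605.07921.

\bibitem{Cho} A.~D.~R.~Choudary, On the resultant hypersurface, \emph{Pacific J. Math.} \textbf{142} (1990), no.~2.

\bibitem{HL} H.~A.~Hamm and L\^e D.~T., Un th\'eor\`eme de Zariski du type de Lefschetz, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{6} (1973).

\bibitem{Har} J.~Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{vK} E.~R.~van Kampen, On the fundamental group of an algebraic curve, \emph{Amer. J. Math.} \textbf{55} (1933), 255--260.

\bibitem{MM} J.~Mostovoy and E.~Mungu\'ia-Villanueva, Spaces of morphisms from a projective space to a toric variety, arXiv:1210.2795.

\bibitem{Nor} M.~V.~Nori, Zariski's conjecture and related problems, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{16} (1983), 305--344.

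\bibitem{OS} M.~Oka and K.~Sakamoto, Product theorem of the fundamental group of a reducible curve, \emph{J. Math. Soc. Japan} \textbf{30} (1978), 599--602.

\bibitem{Shi} I.~Shimada, The fundamental group of the complement of a resultant hypersurface, \emph{Pacific J. Math.} \textbf{210} (2003), no.~2.

\bibitem{Ver} J.-L.~Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard, \emph{Invent. Math.} \textbf{36} (1976), 295--312.

\bibitem{Yam} K.~Yamaguchi, Fundamental groups of spaces of holomorphic maps and group actions, \emph{J. Math. Kyoto Univ.} \textbf{44} (2004), 479--492.

\bibitem{Zar} O.~Zariski, On the problem of existence of algebraic functions of two variables possessing a given branch curve, \emph{Amer. J. Math.} \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
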